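\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\bP{\mathbb P}
\newcommand\bE{\mathbb E}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\1{{\bf 1}}
\newcommand\e{\varepsilon}

\title{Sharp Convergence of Pathwise Local Times along Optional Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how strongly the discrete local times of a continuous semimartingale converge along general partitions made of stopping times. Davis, Ob\l\'oj and Siorpaes proved convergence along a subsequence in $L^p$, $p<\infty$. We show that the case $p=\infty$ is false, even for Brownian motion: the discrete local times can tend to infinity at a dense set of visited levels. What holds instead is a convergence with tower-exponential integrability, and for local martingales we find the sharp constant in it. The pathwise Tanaka-Meyer formula is valid outside a single null set for all $f$ with $f''\in L\log^*L$ and for all convex $f$ with log-H\"older derivative; both conditions are sharp. Finally, convergence in $L^p(du)$ needs no subsequence when the oscillation along the $n$-th partition is $o(1/\sqrt{\log n})$, a rate which is optimal even for the quadratic variation.
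\end{abstract}
\maketitle

\section{Introduction}
F\"ollmer \cite{Fo} showed that It\^o's formula for $f\in C^2$ can be proved for one path at a time, with the integral defined by Riemann sums along partitions $(\pi_n)_n$. If $f$ is only a difference of convex functions, one expects the Tanaka-Meyer formula
\begin{equation}\label{TM}
f(X_t)-f(X_0)=\int_0^tf'_-(X_s)\,dX_s+\frac12\int_\bR\ell_t(u)f''(du).
\end{equation}
The Riemann sums satisfy \eqref{TM} exactly once the local time $\ell$ is replaced by a discrete local time $L^{\pi_n}$. The class of $f$ which a pathwise theory can reach is therefore dual to the topology in which $L^{\pi_n}$ converges.

Two lines of work are closest to ours. The first concerns Lebesgue partitions, formed by the successive hitting times of a grid. There the convergence is uniform in $u$, see Chacon et al.\ \cite{CLPT}, Lemieux \cite{Le} and Perkowski and Pr\"omel \cite{PP}, and one null set serves all convex $f$. The second, which goes back to Wuermli \cite{Wu} and Bertoin \cite{Be}, uses integral norms. Davis, Ob\l\'oj and Siorpaes \cite[Theorem 6.1]{DOS} allow any continuous semimartingale and any partitions made of stopping times along which its oscillation vanishes. If $\ell$ is continuous or $f\in C^1$, they obtain a.s.\ convergence in $L^p(|f''|)$ for all $p<\infty$, along a subsequence and outside a null set depending on $f$. Later work treats c\`adl\`ag paths \cite{LOPS}, rougher paths \cite{Ki}, invariance under restricted changes of partition \cite{CD,Co}, and integrals defined by smooth approximation in any dimension \cite{AC}. As far as we know, \cite{DOS} remains the strongest result for continuous semimartingales and general optional partitions.

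One would like to unite the two lines, and prove that a continuous local time is the uniform limit of $L^{\pi_n}$ along all optional partitions with vanishing oscillation. We show that this is false. For any continuous local martingale we construct refining partitions, each lying between two Lebesgue partitions, such that a.s.\ $L^{\pi_n}_T(v)\to\infty$ for a dense set of levels $v$ in $\{\ell_T>0\}$. No subsequence helps. After a time change of Brownian motion the same happens along deterministic equidistant partitions.

We then find what is true. Let $\Theta$ be the tower function, $\Theta(k+1)=e^{\Theta(k)}$, and $\log^*$ its inverse. For a continuous local martingale our main result, Theorem \ref{Main}, gives
\begin{equation}\label{intro}
\int_\bR\Theta\Big(\frac1K\sup_{t\le T}|L^{\pi_n}_t(u)-\ell_t(u)|\Big)du\to0\quad\text{a.s.\ for all }K>2\sup_u\ell_T(u),
\end{equation}
provided the oscillation along $\pi_n$ is $o(1/\log n)$, which can always be arranged by taking a subsequence. For the partitions of our counterexample the integral tends to infinity whenever $K<2\sup_u\ell_T(u)$. Theorem \ref{Main} covers every continuous semimartingale and every Radon measure, with no continuity assumption on $\ell$, and it contains \cite[Theorem 6.1]{DOS}. We go on to show that one null set suffices in \eqref{TM} for all $f$ with $f''\in L\log^*L$, and for all convex $f$ with log-H\"older derivative. No larger rearrangement invariant class, and no modulus of continuity that dominates the log-H\"older one by a factor tending to infinity, has this property.

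Finally, we ask when the subsequence can be dropped for Lebesgue measure and $p<\infty$. For the quadratic variation of Brownian motion along deterministic partitions, Dudley \cite{Du} showed that a mesh $o(1/\log n)$ suffices and Fernandez de la Vega \cite{FV} that this is optimal; for general martingales it is not enough that the partitions be refining \cite{Mo}. We prove that an oscillation $o(1/\sqrt{\log n})$ yields the local time in every $L^p(du)$, for every continuous semimartingale, and that this rate cannot be relaxed. In \cite[Proposition 2.4]{DOS} summable oscillations were assumed, for the quadratic variation alone.

Our counterexample starts from an idea familiar in online learning: an adaptive binary search defeats the uniform martingale law of large numbers for indicators of half-lines, see Littlestone \cite{Li} and Rakhlin, Sridharan and Tewari \cite{RST}. A plain search doubles the local time at one level. The new point is that searches at widely separated scales can run simultaneously, each collecting $2\ell$, and that nothing better is possible.

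The paper is organised as follows. Section \ref{s2} contains the notation and two basic estimates. In Section \ref{s3} we prove the main theorem, in Section \ref{s4} we find the optimal rates for the oscillation, and in Section \ref{s5} we turn to the Tanaka-Meyer formula. The counterexamples are built in Section \ref{s6}. One technical proof is deferred to the appendix.

\section{Discrete local times and crossings}\label{s2}
In this section we fix the notation, recall some facts on local times, and prove the two estimates on which the rest is based.

We work under the usual conditions, with a continuous semimartingale $X=X_0+M+V$ in its canonical decomposition and a fixed horizon $T<\infty$. For a process $Z$ we write $Z^*:=\sup_{t\le T}|Z_t|$. The letter $\kappa$ stands for a finite random constant which may change from line to line, but never depends on the partition, the level or the scale.

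An \emph{optional partition} $\pi=(\tau_j)_{j\ge0}$ is a sequence of stopping times with $\tau_0=0$ and $\tau_j\uparrow\infty$, strictly increasing while finite. We call $[\tau_j,\tau_{j+1}]$ a \emph{step}, and say that it starts at $X_{\tau_j}$. We set $X^\pi_s:=X_{\tau_j}$ on $(\tau_j,\tau_{j+1}]$, and denote by $O(\pi)$ the largest oscillation of $X$ on the sets $[\tau_j,\tau_{j+1}]\cap[0,T]$. The Lebesgue partition $\lambda(h)$ is given by $\tau_{j+1}=\inf\{t>\tau_j:X_t\in h\bZ\setminus\{X_{\tau_j}\}\}$; it satisfies $O(\lambda(h))\le2h$ and $\lambda(h)\subseteq\lambda(h/3)$. An interval is \emph{triadic} if its endpoints are consecutive multiples of some $3^{-k}$, $k\ge0$.

As in \cite{DOS}, the discrete local time is
\begin{equation}\label{Lpi}
L^\pi_t(u):=2\sum_{\tau_j<t}\Big(\1_{\{X_{\tau_j}\le u\}}(X_{\tau_{j+1}\wedge t}-u)^++\1_{\{X_{\tau_j}>u\}}(u-X_{\tau_{j+1}\wedge t})^+\Big).
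\end{equation}
Its integral in $u$ is $\sum_j(X_{\tau_{j+1}\wedge t}-X_{\tau_j\wedge t})^2$. If $f$ is a difference of convex functions, Taylor's formula gives
\begin{equation}\label{dTM}
f(X_t)-f(X_0)=\int_0^tf'_-(X^\pi_s)\,dX_s+\frac12\int_\bR L^\pi_t(u)f''(du),
\end{equation}
where the first integral is a finite Riemann sum.

We use the version $\ell$ of the local time which is continuous in $t$ and c\`adl\`ag in $u$. By \cite[Section VI.1]{RY}, in particular Theorem 1.7 there and its proof, $\int_0^t\1_{\{X_s>u\}}dM_s$ has a jointly continuous version $Y_t(u)$ such that a.s., for all $t\le T$ and all $u,v$,
\begin{gather}
(X_t-u)^+-(X_0-u)^+=Y_t(u)+\int_0^t\1_{\{X_s>u\}}dV_s+\tfrac12\ell_t(u),\label{Tan}\\
|Y_t(u)-Y_t(v)|\le\kappa|u-v|^{1/3},\label{Hol}\\
\ell_t(u)-\ell_t(u-)=2\int_0^t\1_{\{X_s=u\}}dV_s.\label{Jump}
\end{gather}
Moreover $\ell_t$ is the density of the occupation measure of $X$ in the clock $[M]$, and $\ell_\cdot(u)$ is constant on intervals on which $X\ne u$. For integers $R\ge1$ and Borel sets $A$ we set
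\[
\bar\ell:=\sup_u\ell_T(u),\qquad \nu(A):=\int_0^T\1_A(X_s)\,d|V|_s,\qquad\Omega_R:=\{\bar\ell\le R,\ X^*\le R\}.
\]
The events $\Omega_R$ increase to a set of full probability.

\begin{lemma}\label{Exp}
Let $I_1,\dots,I_m$ be disjoint intervals of length at most $r$, and let $H^i$ be predictable with $|H^i_s|\le\1_{I_i}(X_s)$. Then, for $z>0$,
\[
\bP\big(\Omega_R\cap\{(H^i\cdot M)^*\ge z\text{ for all }i\}\big)\le\big(2e^{-z^2/(2rR)}\big)^m.
\]
\end{lemma}
\begin{proof}
Let $N^i$ be $H^i\cdot M$ stopped when its modulus reaches $z$. The $N^i$ are orthogonal, and $[N^i]_T\le rR$ on $\Omega_R$ by the occupation formula. On the event considered, one of the $2^m$ local martingales $N=\sum_i\pm N^i$ has $N_T=mz$ and $[N]_T\le mrR$. Apply to each the exponential inequality $\bP(N_T\ge a,[N]_T\le v)\le e^{-a^2/2v}$.
\end{proof}

An upcrossing of $[a,b]$ is a time interval on which $X$ goes from $a$ to $b$ while staying strictly between them; downcrossings are defined symmetrically. The next lemma is a form of L\'evy's downcrossing theorem. Estimates of this type are well known \cite{CLPT,Le,PP}, and we prove the one we need.

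\begin{lemma}\label{Cross}
Let $U_{s,t}(a,b)$ be the number of upcrossings of $[a,b]$ contained in $[s,t]$. Almost surely, for all $h=3^{-k}\le1$, all $a<b$ in $h^9\bZ$ with $b-a\le h$ and all $s\le t\le T$,
\[
\big|2(b-a)U_{s,t}(a,b)-(\ell_t(a)-\ell_s(a))\big|\le\kappa h^{1/3}+2\nu([a,b]).
\]
The same holds for downcrossings. In particular a triadic interval of length $h$ is crossed at most $\kappa/h$ times before $T$.
\end{lemma}
\begin{proof}
Let $\theta$ be the predictable process which switches to $1$ when $X\le a$ and back to $0$ when $X$ reaches $b$. Then $\int_0^t\theta\,d(X-a)^+$ is within $b-a$ of $(b-a)U_{0,t}(a,b)$. Since $\theta=1$ $d\ell(a)$-a.e., by \eqref{Tan} this integral equals $\frac12\ell_t(a)+\int_0^tH\,dX$ with $H:=\theta\1_{\{X>a\}}\le\1_{(a,b]}(X)$. By Lemma \ref{Exp}, $\bP(\Omega_R\cap\{(H\cdot M)^*\ge h^{1/3}\})\le2\exp(-h^{-1/3}/2R)$. Only $O(h^{-18})$ pairs $(a,b)$ matter on $\Omega_R$, so the Borel-Cantelli lemma applies. Finally $U_{s,t}$ differs by at most one from $U_{0,t}-U_{0,s}$, and from the number of downcrossings in $[s,t]$.
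\end{proof}

\section{Integrability of discrete local times}\label{s3}
Define $\Theta(0):=0$ and $\Theta(k+1):=e^{\Theta(k)}$ for integers $k\ge0$, and interpolate linearly. Then $\Theta$ is convex, $\Theta(x)=x$ on $[0,1]$, and $\Theta$ outgrows every finite iterate of the exponential. We put $\log^*y:=\min\{k\in\mathbb N:\Theta(k)\ge y\}$.

At a level where $\ell$ jumps, a step sees the value of $\ell$ on the side opposite to its starting point. We therefore compare $L^\pi$ with
\[
\ell^\pi_t(u):=\int_0^t\1_{\{X^\pi_s\le u\}}d\ell_s(u)+\int_0^t\1_{\{X^\pi_s>u\}}d\ell_s(u-).
\]
By \eqref{Jump}, $\ell^\pi(u)=\ell(u)$ on $[0,T]$ unless $u$ is one of the countably many atoms of $\nu$. Set
\[
D^\pi(u):=\sup_{t\le T}|L^\pi_t(u)-\ell^\pi_t(u)|,\qquad K_T:=2\bar\ell+2\max_u\nu(\{u\}).
\]
If $\ell$ is jointly continuous, then $\ell^\pi=\ell$ and $K_T=2\bar\ell$. We can now state the main theorem.

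\begin{theorem}\label{Main}
Let $X$ be a continuous semimartingale, $\mu$ a positive Radon measure on $\bR$, and $\pi_n$ optional partitions with $O(\pi_n)\log n\to0$ a.s. Then, almost surely,
\begin{equation}\label{main}
\int_\bR\Theta\big(D^{\pi_n}(u)/K\big)\,\mu(du)\to0\qquad\text{for every }K>K_T.
\end{equation}
If we only know that $O(\pi_n)\to0$ in probability, \eqref{main} holds a.s.\ along a subsequence which does not depend on $\mu$.
\end{theorem}

Since $x^p\le c_p\Theta(x)$ for $p\ge1$, taking $\mu=|f''|$ recovers \cite[Theorem 6.1]{DOS}, all horizons being handled by a diagonal argument. The correction $\ell^\pi$ cannot be omitted: if $X$ is a reflected Brownian motion and $\pi$ is deterministic, then $L^\pi_T(0)\le2O(\pi)$ while $\ell_T(0)>0$. For local martingales the constant $K_T$ is optimal by Corollary \ref{Sharp}. We make no claim about the borderline value $K=K_T$.

The proof splits the terms of \eqref{Lpi} according to their size. For $r>0$ let
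\begin{align*}
A^+_r(u)&:=2\sup_{t\le T}\sum_{\tau_j<t}\1_{\{X_{\tau_j}\le u\}}\big((X_{\tau_{j+1}\wedge t}-u)^+\wedge r\big),\\
A^-_r(u)&:=2\sup_{t\le T}\sum_{\tau_j<t}\1_{\{X_{\tau_j}>u\}}\big((u-X_{\tau_{j+1}\wedge t})^+\wedge r\big).
\end{align*}
Given $\delta>0$, let $B_r$ be the set of $u$ at which
\[
A^+_r(u)>\bar\ell+2\nu((u,u+r])+\delta\quad\text{or}\quad A^-_r(u)>\bar\ell+2\nu((u-r,u])+\delta,
\]
and let $B'_r$ be the set of $u$ at which $D^\pi(u)>2\nu(\{x:0<|x-u|\le r\})+\delta$. These sets are jointly measurable in $(u,\omega)$.

\begin{lemma}\label{Level}
With $c:=\delta^2/8R$, for every $u$,
\[
\bP(\Omega_R\cap\{u\in B_r\})\le4e^{-c/r},\qquad\bP(\Omega_R\cap\{O(\pi)\le r,\ u\in B'_r\})\le2e^{-c/2r}.
\]
\end{lemma}
\begin{proof}
Let $\psi(x):=(x-u)^+\wedge r$. The sum in $A^+_r(u)$ equals $\int_0^t\1_{\{X^\pi\le u\}}d\psi(X)$, and
\[
d\psi(X)=\1_{(u,u+r]}(X)\,dX+\tfrac12d\ell(u)-\tfrac12d\ell(u+r).
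\]
Dropping the last term gives $A^+_r(u)\le\bar\ell+2\nu((u,u+r])+2(H\cdot M)^*$ with $|H|\le\1_{(u,u+r]}(X)$. The function $(u-x)^+\wedge r$ treats $A^-_r$ in the same way, and Lemma \ref{Exp} with $z=\delta/2$ gives the first bound.

Subtracting \eqref{Tan} from \eqref{dTM} for $f(x)=(x-u)^+$, and using \eqref{Jump}, we get
\[
L^\pi_t(u)-\ell^\pi_t(u)=2\int_0^t\1_{\{X_s\ne u\}}\big(\1_{\{X_s>u\}}-\1_{\{X^\pi_s>u\}}\big)dX_s.
\]
On $\{O(\pi)\le r\}$ the integrand may be multiplied by $\1_{\{|X_s-u|\le r\}}$ without changing the integral on $[0,T]$. Lemma \ref{Exp} gives the second bound.
\end{proof}

Although $L^\pi$ is discontinuous in $u$, monotonicity lets us move each range of sizes to a grid.

\begin{lemma}\label{Mono}
Let $r_0>\dots>r_m>0$ with $O(\pi)\le r_0$. Let $u_k^-\le u\le u_k^+$ be the points of $r_{k+1}\bZ$ nearest to $u$ on either side. Then
\[
L^\pi(u)^*\le\sum_{k<m}\big(A^+_{r_k}(u_k^+)+A^-_{r_k}(u_k^-)\big)+A^+_{r_m}(u)+A^-_{r_m}(u).
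\]
\end{lemma}
\begin{proof}
Consider a step starting at or below $u$, and let $y:=(X_{\tau_{j+1}\wedge t}-u)^+$. Since $y\le r_0$,
\[
y\le y\wedge r_m+\sum_{k<m}(y-r_{k+1})^+\wedge r_k.
\]
The step also starts at or below $u_k^+$, and $(y-r_{k+1})^+\le(X_{\tau_{j+1}\wedge t}-u_k^+)^+$. Steps starting above $u$ are treated symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The last assertion follows from the first, by choosing a subsequence with $\bP(O(\pi_{n_k})>1/k)\le2^{-k}$. For the first, fix $R$ and $\delta$. On $\Omega_R$ the function $D^{\pi_n}$ vanishes outside $[-R,R]$, so we may assume that $\mu$ is carried by this interval. For large $n$ set
\[
r_0:=\frac c{8\log n},\qquad y_0:=r_0^{-1/2},\qquad y_{k+1}:=e^{y_k},\qquad r_k:=y_k^{-2},
\]
so that $cy_0^2=8\log n$ and $y_k\ge y_0+k$. With the sets $B_r,B'_r$ formed from $\pi_n$, consider the statements
\begin{enumerate}[(i)]
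\item for all $k\ge0$, $B_{r_k}$ contains no point of $r_{k+1}\bZ\cap[-R-1,R+1]$;
\item for all $k\ge0$, $\mu(B_{r_k})\le e^{-cy_k^2/2}$;
\item $\mu(B'_{r_0})\le1/n$.
\end{enumerate}
The grid in (i) has $O(e^{2y_k})$ points. By Lemma \ref{Level}, Fubini's theorem and Markov's inequality, the probability that $\Omega_R\cap\{O(\pi_n)\le r_0\}$ occurs and one of the statements fails is
\[
O\Big(\sum_ke^{2y_k-cy_k^2}+\sum_ke^{-cy_k^2/2}+n^{-3}\Big)=O(n^{-3}).
\]
Thus a.s.\ on $\Omega_R$, for all large $n$, we have $O(\pi_n)\le r_0$ and (i)--(iii). For large $n$ we also have $\nu(I)\le\max_u\nu(\{u\})+\delta$ for all intervals $I$ of length at most $3r_0$.

Let $K\ge K_T+4\delta$ and $u\in[-R,R]\setminus B_{r_m}$. The intervals $(u_k^--r_k,u_k^-]$ and $(u_k^+,u_k^++r_k]$ are disjoint and lie in an interval of length $3r_0$. Hence each of the $m+1$ pairs in Lemma \ref{Mono} is at most $K$. As $0\le\ell^{\pi_n}\le2\bar\ell\le K$, we get $D^{\pi_n}(u)\le(m+1)K$. By (ii), and since $y_m\ge\Theta(m+2)$ for large $n$,
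\[
\int_{\{D^{\pi_n}>K\}}\Theta(D^{\pi_n}/K)\,d\mu\le\sum_{m\ge0}\Theta(m+2)\mu(B_{r_m})\le\sum_{m\ge0}y_me^{-cy_m^2/2}\to0.
\]
On $\{D^{\pi_n}\le K\}$ the integrand is $D^{\pi_n}/K\le1$. By (iii) and dominated convergence, the integral over this set has upper limit at most $\delta\mu(\bR)/K$. It remains to let $\delta\downarrow0$ and then $R\uparrow\infty$ along sequences.
\end{proof}

\section{Optimal rates for the oscillation}\label{s4}
In this section we show that, for Lebesgue measure and $p<\infty$, a much slower decay of the oscillation is enough.

\begin{theorem}\label{Rate}
Let $X$ be a continuous semimartingale and $\pi_n$ optional partitions with $O(\pi_n)^2\log n\to0$ a.s. Then a.s.\ $\sup_{t\le T}|L^{\pi_n}_t-\ell_t|\to0$ in $L^p(du)$ for all $p\in[1,\infty)$.
\end{theorem}

In particular a.e.\ path has a quadratic variation and a local time in the sense of \cite[Theorem 3.1]{DOS}, along the whole sequence. The gain over Theorem \ref{Main} arises because errors at distant levels are orthogonal.

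We cut each step into stages, according to how far the path has moved. Let
\[
\sigma_{j,k}:=\tau_{j+1}\wedge\inf\{s\ge\tau_j:|X_s-X_{\tau_j}|=3^{-k}\},\qquad\Gamma_k:=\bigcup_j(\sigma_{j,k+1},\sigma_{j,k}].
\]
The sets $\Gamma_k$ are predictable and disjoint. We say that step $j$ \emph{reaches stage $k$} if $|X-X_{\tau_j}|$ attains $3^{-k-1}$ on $[\tau_j,\tau_{j+1}]\cap[0,T]$. With $\Delta_{j,k}Z:=Z_{\sigma_{j,k}\wedge t}-Z_{\sigma_{j,k+1}\wedge t}$, set
\begin{equation}\label{Gk}
G_{k,t}(u):=\sum_j\big(\Delta_{j,k}Y(u)-\1_{\{X_{\tau_j}>u\}}\Delta_{j,k}M\big).
\end{equation}
This is a version of $H\cdot M$ for $H=\1_{\Gamma_k}(\1_{\{X>u\}}-\1_{\{X^\pi>u\}})$, and $|H|\le\1_{\{|X-u|\le3^{-k}\}}$.

\begin{lemma}\label{Stage}
Almost surely the following hold for all $u$ and all $h=3^{-k}\le1$.
\begin{enumerate}[(a)]
\item At most $\kappa/h$ steps start within $2h$ of $u$ and reach stage $k$. Only those which start within $h$ of $u$ contribute to \eqref{Gk}.
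\item $G_k^*(u)\le\kappa$, and $G_k^*(u)=0$ for $|u|>X^*$.
\item If $O(\pi)<h$, then $(L^\pi(u)-\ell(u))^*\le2\sum_{l\ge k}G_l^*(u)+2\nu([u-h,u+h])$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each step counted in (a) crosses one of a bounded number of triadic intervals of length $h/9$, so Lemma \ref{Cross} bounds their number. By \eqref{Tan}, the $j$-th term of \eqref{Gk} equals
\[
\Delta_{j,k}\big((X-u)^+-\1_{\{X_{\tau_j}>u\}}X\big)-\tfrac12\Delta_{j,k}\ell(u)-\int_{\sigma_{j,k+1}\wedge t}^{\sigma_{j,k}\wedge t}\big(\1_{\{X_s>u\}}-\1_{\{X_{\tau_j}>u\}}\big)dV_s.
\]
All three parts vanish if $X$ avoids $u$ on $[\tau_j,\sigma_{j,k}\wedge T]$, which completes (a). The first part is at most $2h$ in modulus, and the other two sum over $j$ to at most $\bar\ell+\nu(\bR)$, which gives (b). For (c), the sum over the stages $l\ge k$ telescopes to the increment over the whole step. Indeed $X$, and hence $V$ and $\ell$, are constant between $\tau_j$ and $\lim_l\sigma_{j,l}$. Summing over $j$ and using \eqref{dTM} yields
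\[
\sum_{l\ge k}G_{l,t}(u)=\tfrac12\big(L^\pi_t(u)-\ell_t(u)\big)-\int_0^t\big(\1_{\{X_s>u\}}-\1_{\{X^\pi_s>u\}}\big)dV_s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rate}]
Fix $R$ and $\gamma\in(0,1)$, and let $k_n$ be the least $k\ge0$ with $9^{-k}\log n\le\gamma$. Almost surely $O(\pi_n)<3^{-k_n}$ for large $n$. For $k\ge k_n$ put $h:=3^{-k}$, $x:=2\log n+k$, $z:=(h+h^2x)^{1/4}$ and $\theta:=z^2/4hR$. With $G_k$ formed from $\pi_n$, let $B:=\{u\in[-R,R]:G_k^*(u)\ge z\}$.

For $v\in[0,3h)$, the set $(v+3h\bZ)\cap[-R,R]$ has at most $Q:=1+2R/3h$ points; let $N(v)$ count those in $B$. Summing over its subsets $S$ and using Lemma \ref{Exp},
\[
\bE[e^{\theta N(v)};\Omega_R]=\sum_S(e^\theta-1)^{\#S}\,\bP(\Omega_R\cap\{S\subseteq B\})\le\sum_S2^{\#S}\le3^Q.
\]
Since $|B|=\int_0^{3h}N(v)dv$, Jensen's inequality gives $\bE[e^{\theta|B|/3h};\Omega_R]\le3^Q$. So on $\Omega_R$, outside an event of probability $e^{-x}=n^{-2}e^{-k}$,
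\[
|B|\le3h\theta^{-1}(Q\log3+x)\le c_Rz^2.
\]
By the Borel-Cantelli lemma this holds for all large $n$ and all $k\ge k_n$. Lemma \ref{Stage}(b) then gives $\|G_k^*\|_{L^p}\le\kappa z^{1/p}$. As $z^4\le2\cdot3^{k_n-k}(3^{-k_n}+\gamma)$, we obtain
\[
\sum_{k\ge k_n}\|G_k^*\|_{L^p}\le\kappa(3^{-k_n}+\gamma)^{1/4p},
\]
where $\kappa$ may depend on $p$ and $R$ but not on $\gamma$. The last term in Lemma \ref{Stage}(c) is bounded, and tends to $0$ in $L^1(du)$. Let $n\to\infty$ and then $\gamma\downarrow0$.
\end{proof}

We close the section by showing that neither rate can be relaxed. Listing exponentially many partitions at each scale is the device behind \cite{FV}.

\begin{example}
For Brownian motion and $T=1$, Theorem \ref{Rate} fails if $O(\pi_n)^2\log n$ is only bounded, and Theorem \ref{Main} fails for $\mu=\delta_0$ if $O(\pi_n)\log n$ is only bounded.
\end{example}
\begin{proof}
Let $h=3^{-k}$ and $\lambda(h)=(\tau_j)_j$. For each $S\subseteq\{1,\dots,9^k\}$ delete the times $\tau_{2i-1}$, $i\in S$. List the resulting optional partitions in batches $k=1,2,\dots$. In batch $k$ we have $O(\pi_n)\le4h$ and $\log n\le2\cdot9^k$. Each deletion changes the sum of squared increments by $\pm2h^2$. The number of $i$ with $\tau_{2i}\le1$ is a.s.\ asymptotic to $9^k/2$, by Theorem \ref{Rate}. The two choices of $S$ which select all the plus signs and all the minus signs thus give values of $\int L_1^{\pi_n}du$ whose difference tends to $1$. So even the quadratic variation a.s.\ fails to converge.

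For the second claim take $S\subseteq\{1,\dots,3^k\}$ and, for $i\in S$, delete the time which ends the $i$-th downcrossing of $[0,h]$. Now $\log n\le2\cdot3^k$, and each deletion changes $L(0)$ by $\pm2h$. By Lemma \ref{Cross}, the two extreme choices give values of $L_1^{\pi_n}(0)$ whose difference tends to $2\wedge\ell_1(0)>0$.
\end{proof}

\section{The Tanaka-Meyer formula outside a single null set}\label{s5}
We say that \eqref{TM} \emph{holds along} $(\pi_n)_n$ for a given path if the Riemann sums in \eqref{dTM} converge, uniformly on $[0,T]$, to $f(X_t)-f(X_0)-\frac12\int\ell_t\,df''$. By \eqref{dTM} this is the case when
\begin{equation}\label{L1}
\int_\bR\sup_{t\le T}|L^{\pi_n}_t(u)-\ell_t(u)|\,\mu(du)\to0
\end{equation}
for $\mu=|f''|$. A pathwise theory calls for an exceptional set which does not depend on $f$, and the next theorem provides one.

\begin{theorem}\label{Null}
Let $X$ be a continuous semimartingale and $O(\pi_n)\log n\to0$ a.s. Outside one null set, \eqref{L1} holds for every finite measure $\mu$ of either of the following kinds:
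\begin{enumerate}
\item $\mu=\phi\,du$ with $\int\phi\log^*\phi\,du<\infty$;
\item $\sup\mu(I)\log(1/|I|)<\infty$, the supremum being over intervals with $0<|I|<1$.
\end{enumerate}
Hence \eqref{TM} holds along $(\pi_n)_n$ simultaneously for all $f$ such that $|f''|$ is locally a sum of such measures.
\end{theorem}

Item (1) extends the class $f''\in L^q$, $q>1$, which follows from \cite{DOS}. Item (2) admits singular measures, for instance every convex $f$ with H\"older derivative. Both are shown to be sharp in Section \ref{s6}. We prove (1) here, and (2) in the appendix.

\begin{proof}[Proof of item (1)]
We have $x\Theta(x)\le\Theta(2x)$. For $x\le2$ this is convexity, and for $x\ge2$ it follows from $\Theta(2x)\ge e^{\Theta(\lceil x\rceil)}\ge\Theta(\lceil x\rceil)^2$. If $x>\log^*y$ then $y\le\Theta(x)$, and therefore
\[
xy\le\Theta(2x)+y\log^*y\qquad\text{for all }x,y\ge0.
\]
Take $K>K_T$ and apply this with $x=D^{\pi_n}/2K$ on $\{\phi>\Lambda\}$. Since also $x\le\Theta(x)$,
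\[
\int D^{\pi_n}\phi\,du\le(\Lambda+2)K\int\Theta(D^{\pi_n}/K)\,du+2K\int_{\{\phi>\Lambda\}}\phi\log^*\phi\,du.
\]
Use Theorem \ref{Main} for Lebesgue measure, let $\Lambda\to\infty$, and recall that $\ell^{\pi_n}=\ell$ at all but countably many levels.
\end{proof}

\section{Exceptional levels}\label{s6}
In this section $X$ is a continuous local martingale. Thus $\nu=0$ and, by \eqref{Tan} and \eqref{Hol}, $|\ell_t(u)-\ell_t(v)|\le\kappa|u-v|^{1/3}$ for $t\le T$. We show that near suitable random levels $v$ the discrete local time can be as large as $2\ell_T(v)\log^*(1/|u-v|)$.

\begin{theorem}\label{Counter}
Let $k_1<k_2<\cdots$ be positive integers. There exist refining optional partitions $\pi_n$ with $O(\pi_n)\le2/\Theta(k_n)$ for which there is a.s.\ a dense set $\mathcal V\subseteq\bR$ with the following property. For $v\in\mathcal V$, $\delta>0$ and all large $n$,
\begin{equation}\label{lower}
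L^{\pi_n}_T(u)\ge(q-k_n)(2\ell_T(v)-\delta)
\end{equation}
whenever $q$ is an integer with $k_n\le q\le k_{n+1}$ and $|u-v|\le1/\Theta(q+4)$.
\end{theorem}

These partitions satisfy the hypotheses of all the preceding theorems. We draw the consequences before giving the construction.

\begin{corollary}\label{Sharp}
Suppose $k_{n+1}/k_n\to\infty$. Then, almost surely:
\begin{enumerate}
\item For every $v\in\mathcal V$ with $\ell_T(v)>0$ we have $L^{\pi_n}_T(v)\to\infty$, and the Riemann sums for $f=|\cdot-v|$ tend to $-\infty$.
\item $\int\Theta(D^{\pi_n}/K)\,du\to\infty$ for every $0<K<2\bar\ell$.
\end{enumerate}
Moreover, let $\phi\ge0$ be even, integrable, non-increasing on $(0,\infty)$ and zero outside $[-1,1]$, with $\int\phi\log^*\phi\,du=\infty$. If $(k_n)_n$ grows fast enough, then for each $v$ as in (1) the Riemann sums for $f''=\phi(\cdot-v)$ tend to $-\infty$.
\end{corollary}
\begin{proof}
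For (1) take $u=v$ and $q=k_{n+1}$, and use \eqref{dTM}. For (2) choose $v\in\mathcal V$ and $\delta$ with $2\ell_T(v)-\delta>K$, and again $q=k_{n+1}$. For large $n$ we have $D^{\pi_n}/K\ge q+5$ on an interval of length $2/\Theta(q+4)$, and $\Theta(q+5)/\Theta(q+4)\to\infty$.

For the last claim, $\phi(u)\le\|\phi\|_{L^1}/|u|$, so $\log^*\phi(u)\le\log^*(1/|u|)+c$ with $c$ constant. There are at least $\log^*(1/|u|)-5$ integers $q\ge1$ with $|u|\le1/\Theta(q+4)$. Hence the numbers $a_q:=\int_{|u|\le1/\Theta(q+4)}\phi\,du$ have infinite sum. Choose $k_{n+1}$ so large that $\sum_{k_n<q\le k_{n+1}}a_q\ge n$. By \eqref{lower} with $\delta=\ell_T(v)$, we get $\int L^{\pi_n}_T(u)\phi(u-v)du\ge n\ell_T(v)$ for large $n$.
\end{proof}

So on $\{[X]_T>0\}$ the discrete local times are unbounded in $L^\infty$ along every subsequence, and $L\log^*L$ is the largest rearrangement invariant class admissible in Theorem \ref{Null}. The modulus in that theorem is optimal too.

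\begin{proposition}\label{Modulus}
Let $\chi:(0,1)\to[1,\infty)$ be non-increasing with $\chi(0+)=\infty$. There exist refining optional partitions with $O(\pi_n)\le3^{-n}$ such that, a.s.\ on $\{[X]_T>0\}$, some probability measure $\mu$ satisfies
\[
\sup_{0<|I|<1}\frac{\mu(I)\log(1/|I|)}{\chi(|I|)}<\infty\qquad\text{and}\qquad\liminf_n\int(L_T^{\pi_n}-\ell_T)\,d\mu>0.
\]
\end{proposition}

We now describe the construction. A \emph{cell} of size $h$ is an open triadic interval of length $h$. Given a cell $C$, a power of three $\eta\in[h^9,h/9]$ and an integer $N\ge1$, we run the following \emph{search} in $C$. Let $W_0$ be the closed interval of length $\eta$ concentric with $C$, let $W_1$ be its closed middle third, and let $\zeta_0:=0$. For $i=1,\dots,N$, let $c_i$ be the midpoint and $Z_i$ the closed middle third of $W_i$, and set
\begin{align*}
\alpha_i&:=\inf\{t\ge\zeta_{i-1}:X_t=c_i\},\qquad\beta_i:=\inf\{t\ge\alpha_i:X_t\in\partial W_0\},\\
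\zeta_i&:=\inf\{t\ge\beta_i:X_t\in\partial C\cup\{c_i\}\}.
\end{align*}
We call $[\zeta_{i-1},\zeta_i)$ \emph{round} $i$, and say that it \emph{escapes} if $\zeta_i<\infty$ and $X_{\zeta_i}\in\partial C$. If the round does not escape we put $W_{i+1}:=Z_i$. If it escapes through the top (resp.\ bottom) of $C$, then $W_{i+1}$ is the closed upper (resp.\ lower) third of $W_i$. During round $i$ the points of $C\setminus Z_i$ are \emph{forbidden by $C$}; from time $\zeta_N$ on, $C$ forbids nothing.

The outcome of the search is the open middle third $C'$ of $W_{N+1}$, a cell of size $h':=\eta3^{-N-2}$. It has the following property:
\begin{equation}\label{side}
\parbox{0.85\textwidth}{If round $i$ does not escape, the closure of $C'$ lies in $Z_i$. If it escapes through the top (resp.\ bottom), $C'$ lies above (resp.\ below) $Z_i$.}
\end{equation}
The cell $C'$ depends on the whole path, but the set forbidden at time $t$ is known at time $t$.

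\begin{lemma}\label{Count}
There is an a.s.\ finite $\kappa_0$ such that the following hold for every search with $N\ge\kappa_0/\eta$ and every $u\in W_0$.
\begin{enumerate}[(a)]
\item $\zeta_N>T$, and at most $\kappa/h$ escaping rounds meet $[0,T]$.
\item On the part of any round which lies in $[0,T]$, $\ell(u)$ increases by at most $\kappa\eta^{1/3}$.
\item For $s\le t\le T$, the number $E$ of escaping rounds with $[\alpha_i,\zeta_i]\subseteq[s,t]$ satisfies
\[
(h+\eta)E\ge2(\ell_t(u)-\ell_s(u))-\kappa h^{1/3}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A completed round contains a crossing of an outer third of $W_0$, and an escaping round contains a crossing of an outer third of $C$. So (a) follows from Lemma \ref{Cross}. For (b), $\ell(c_i)$ is constant on $[\zeta_{i-1},\alpha_i]$ and on $[\beta_i,\zeta_i]$, while $\ell(\sup W_0)$ is constant on $[\alpha_i,\beta_i]$. Both levels are within $\eta$ of $u$, and $\ell$ is H\"older continuous.

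For (c), let $[a,b]\subseteq[s,t]$ be a time interval which is an upcrossing of $[\inf W_0,\sup C]$, and choose $i$ with $\zeta_{i-1}<b\le\zeta_i$. If $\zeta_{i-1}\le a$, then $X$ visits $c_i$ during $[a,b)$. If $\zeta_{i-1}>a$, then $X_{\zeta_{i-1}}\notin\partial C$, so $X_{\zeta_{i-1}}=c_{i-1}=c_i$. In both cases $\alpha_i<b$. Since $X_b=\sup C$, it follows that $\beta_i<b=\zeta_i$, and round $i$ escapes. The same argument applies to downcrossings of $[\inf C,\sup W_0]$.

Distinct crossings give distinct rounds, at most one of which has $\alpha_i<s$. Both intervals have length $(h+\eta)/2$ and endpoints in $h^9\bZ$. Lemma \ref{Cross} and the H\"older continuity of $\ell$ now give (c).
\end{proof}

Next take parameters $(h_j,\eta_j,N_j)$ for $k\le j<m$, with $h_{j+1}=h_j'$, and run the corresponding search in every cell of each size $h_j$. Let $\pi_{k,m}$ consist of $0$ and of those times $\tau\in\lambda(h_m)$ at which $X_\tau$ is forbidden by none of these cells. Whether $\tau$ is kept is known at time $\tau$, so this partition is optional. No point of $h_k\bZ$ is ever forbidden, and hence
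\begin{equation}\label{sandwich}
\lambda(h_k)\subseteq\pi_{k,m}\subseteq\lambda(h_m).
\end{equation}

\begin{lemma}\label{Step}
Let $C$ be a cell of size $h_j$, $k\le j<m$, whose round $i$ escapes with $\zeta_i\le T$. Suppose that during $[\alpha_i,\zeta_i]$ no larger cell forbids a point of the closure of $C$. Then $\pi_{k,m}$ has a step ending at $\zeta_i$, and this step contributes at least $h_j-\eta_j$ to $L_T^{\pi_{k,m}}(u)$ for every $u\in C'$.
\end{lemma}
\begin{proof}
Let $\xi<\zeta_i$ be the first visit to $\partial Z_i$ after $\alpha_i$. As $|Z_i|\ge3h_m$, the path passes another point of $h_m\bZ$ between $\alpha_i$ and $\xi$, so $\xi\in\lambda(h_m)$. Likewise $\zeta_i\in\lambda(h_m)$. Both times are kept: $X_\xi$ and $X_{\zeta_i}$ belong to $h_{j+1}\bZ$ and so lie in no smaller cell, no cell of size $h_j$ forbids them, and larger cells do not by assumption.

On $[\alpha_i,\zeta_i)$ the path stays in $C$, so at every kept time of this interval it is in $Z_i$. The step ending at $\zeta_i$ therefore starts in $Z_i$ and ends on $\partial C$. By \eqref{side} it passes over $u$, and it contributes $2|X_{\zeta_i}-u|\ge h_j-\eta_j$.
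\end{proof}

\begin{proof}[Proof of Theorem \ref{Counter}]
Let $h_1:=3^{-3}$, $\eta_j:=h_j^9$, $N_j:=h_j^{-10}$ and $h_{j+1}:=h_j'$. Then $h_{j+1}^{-1}\ge\exp(h_j^{-1})$ and
\[
\log h_{j+1}^{-12}=12\big((N_j+2)\log3+9\log h_j^{-1}\big)\le h_j^{-12}.
\]
Since $h_1^{-12}\le\Theta(5)$, induction gives
\begin{equation}\label{tower}
\Theta(j)\le h_j^{-1}\le h_j^{-12}\le\Theta(j+4).
\end{equation}
Set $\pi_n:=\pi_{k_n,k_{n+1}}$. By \eqref{sandwich} these partitions are refining and $O(\pi_n)\le2/\Theta(k_n)$. Starting from any cell of one of the sizes $h_j$, the cells $C_{j+1}:=C_j'$, $C_{j+2}:=C_{j+1}',\dots$ shrink to a point $v$ of that cell. Let $\mathcal V$ be the dense set of points so obtained.

Fix such a chain, and take $n$ so large that $k:=k_n$ is past its first index and $h_k\le1/\kappa_0$. Let $k\le j<q\le k_{n+1}$ and $u\in C_q$. Let $\mathcal M$ be the union of the escaping rounds of the cells $C_l$, $k\le l<j$. At times in $[0,T]\setminus\mathcal M$ no larger cell forbids a point of the closure of $C_j$, by \eqref{side}. By Lemma \ref{Count}(a) and (b), $[0,T]\setminus\mathcal M$ consists of at most $1+\kappa\sum_{k\le l<j}h_l^{-1}$ intervals, and on $\mathcal M\cap[0,T]$ the local time $\ell(u)$ increases by at most
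\[
\kappa\sum_{k\le l<j}h_l^{-1}\eta_l^{1/3}\le\kappa h_k^2.
\]
Apply Lemma \ref{Count}(c) to $C_j$ on closed subintervals exhausting each of these intervals. As $h_j^{1/3}\le h_l^3$ for $l<j$, the errors add up to at most $\kappa h_k^{1/3}$. So the number $E_j$ of rounds of $C_j$ to which Lemma \ref{Step} applies satisfies
\[
(h_j+\eta_j)E_j\ge2\ell_T(u)-\kappa h_k^{1/3}.
\]
Steps obtained for different $j$ end on the boundaries of different cells of the chain, so they are distinct. Therefore
\[
L^{\pi_n}_T(u)\ge\sum_{k\le j<q}(h_j-\eta_j)E_j\ge(q-k)\big(2\ell_T(u)-\kappa h_k^{1/3}\big).
\]
Finally, $v$ is within $\eta_q/2$ of the centre of $C_q$. By \eqref{tower}, $|u-v|\le1/\Theta(q+4)$ thus implies $u\in C_q$, and then $|\ell_T(u)-\ell_T(v)|\le\kappa h_k^{1/3}$. This proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Modulus}]
Here we use a single scale for each $n$. Put $h_0':=1/9$. For $n\ge1$ choose a power of three $h_n\le h_{n-1}'/3$ with $\chi(h_n)\ge n/h'_{n-1}$, and let $\eta_n:=h_n/9$, $N_n:=n/h_n$. Then $\log(1/h_n')\le3n/h_n$. Let $\pi_n$ be obtained by thinning $\lambda(h_n')$ with the searches in the cells of size $h_n$. By \eqref{sandwich} the $\pi_n$ are refining and $O(\pi_n)\le3^{-n}$. For large $n$, Lemmas \ref{Count}(c) and \ref{Step} give
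\begin{equation}\label{85}
L_T^{\pi_n}\ge\tfrac45\big(2\ell_T-\kappa h_n^{1/3}\big)\quad\text{on }C',\text{ for every cell $C$ of size }h_n.
\end{equation}

Choose a cell $C$ of some size $h_{n_0}$ on which $\ell_T>0$, and set $F_{n_0}:=C'$. For $n>n_0$ let $F_n$ be the union of the outcomes of all cells of size $h_n$ contained in $F_{n-1}$. Let $\mu$ be the probability on $\bigcap_nF_n$ which gives the same mass $m_n$ to each component of $F_n$. By \eqref{85}, $\liminf_n\int(L_T^{\pi_n}-\ell_T)d\mu\ge\frac35\int\ell_T\,d\mu>0$.

For $n>n_0$ we have $m_n=m_{n-1}h_n/h'_{n-1}\le3\chi(h_n)/\log(1/h_n')$. If $h_n'\le|I|\le h_n$ then $\mu(I)\le2m_n$. If $h_{n+1}\le|I|\le h_n'$ then $\mu(I)\le3m_n|I|/h_n'$, and $|I|\log(1/|I|)\le h_n'\log(1/h'_n)$. In both cases $\mu(I)\le9\chi(|I|)/\log(1/|I|)$, which proves the claim.
\end{proof}

To conclude, we observe that the randomness of the partitions can be transferred to the process. The result below does not concern Brownian motion itself along deterministic partitions.

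\begin{corollary}
There exist a continuous martingale $X$ on $[0,1]$ and integers $d_n\uparrow\infty$ such that, along the partitions $2^{-d_n}\bZ\cap[0,1]$, the discrete local times at time $1$ a.s.\ tend to infinity at some level.
\end{corollary}
\begin{proof}
Take the partitions of Corollary \ref{Sharp} for a Brownian motion $B$ and $T=1$. Choose $0=d_0<d_1<\cdots$ with $\bP(\#(\pi_n\cap[0,1])\ge2^{d_n-d_{n-1}})\le2^{-n}$. We define stopping times $\sigma_t$ for dyadic $t$, starting from $\sigma_0:=0$ and $\sigma_1:=1$. If $s<s'$ are consecutive multiples of $2^{-d_{n-1}}$ and $t=s+i2^{-d_n}\in(s,s')$, let $\sigma_t$ be the minimum of $\sigma_{s'}$ and the $i$-th time of $\pi_n$ after $\sigma_s$.

Almost surely, for large $n$, the values of $\sigma$ on $2^{-d_n}\bZ\cap[0,1]$ are exactly $1$ and the points of $\pi_n\cap[0,1]$. These become dense in $[0,1]$, so $\sigma$ extends to a continuous time change. The martingale $X_t:=B_{\sigma_t}$ has, along the $n$-th dyadic partition above, the same discrete local time at time $1$ as $B$ has along $\pi_n$.
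\end{proof}

\appendix
\section{Proof of Theorem \ref{Null}(2)}
We use the stages of Section \ref{s4}, formed from $\pi_n$. The idea is that $G_k$ can be large only on a few very short intervals, and only where stage $k$ uses up a fair share of the quadratic variation.

Fix $R$ and $\gamma\in(0,1)$, and let $k_n$ be the least $k\ge1$ with $3^{-k}\log n\le\gamma$. Almost surely $O(\pi_n)<3^{-k_n}$ for large $n$. For $k\ge k_n$ put
\[
h:=3^{-k},\qquad z_k:=\big(2000Rh(\log n+k)\big)^{1/2},
\]
so that $\limsup_n\sum_{k\ge k_n}z_k\le c_R\sqrt\gamma$. Below, $I$ is a triadic interval $[ih,(i+1)h)$ meeting $[-R,R]$, and $I_k(u)$ is the one containing $u$. Let $\hat I$ be the set of points within $2h$ of $I$, and
\[
v(I):=\int_0^T\1_{\Gamma_k\cup\Gamma_{k+1}}\1_{\hat I}(X)\,d[M],\qquad d(I):=\int_0^T\1_{\Gamma_k\cup\Gamma_{k+1}}\1_{\hat I}(X)\,d|V|.
\]
Let $N(I)$ be the number of steps which start within $h$ of $I$ and reach stage $k$. By Lemma \ref{Stage}(a), $N(I)\le\kappa/h$. The conclusions of Steps 1 and 2 hold a.s.\ on $\Omega_R$, for all large $n$ and all $k\ge k_n$. They do not involve $\mu$.

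\smallskip\noindent\textit{Step 1.} We claim that
\begin{equation}\label{NI}
hN(I)\le21\big(v(I)/h+d(I)+z_k\big).
\end{equation}
Let $\varphi(y):=((|y|-h/9)^+)^2$. For each step starting within $h$ of $I$, apply the It\^o-Tanaka formula to $\varphi(X-X_{\tau_j})$ between $\sigma_{j,k+2}\wedge T$ and $\sigma_{j,k+1}\wedge T$. The increment is non-negative, and equals $(2h/9)^2$ if the step reaches stage $k$. On the relevant range $|\varphi'|\le h$ and $\varphi''\le2$. Summing,
\[
(2h/9)^2N(I)\le v(I)+h\,d(I)+h(H\cdot M)^*,\qquad|H|\le\1_{\hat I}(X).
\]
By Lemma \ref{Exp}, $\bP(\Omega_R\cap\{(H\cdot M)^*\ge z_k\})\le2e^{-200(\log n+k)}$. This is summable over $I$, $k$ and $n$, which proves \eqref{NI}.

\smallskip\noindent\textit{Step 2.} For $g\in2^\bZ$ with $g\ge z_k$, let $\rho$ be the smallest power of three not less than $\exp(-g^2/128Rh)$. Then
\begin{equation}\label{rho}
\rho\le h^9,\qquad\log(1/\rho)\ge g^2/256Rh,\qquad h\le g^2.
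\end{equation}
By Lemma \ref{Exp}, the probability that $\Omega_R$ occurs and $G_k^*\ge g/4$ at some point of $\rho\bZ$ is at most $c_R\exp(-g^2/128Rh)$. This is summable over $g$, $k$ and $n$, so we may assume that $G_k^*<g/4$ on $\rho\bZ$.

Let $u\in I$ lie in the triadic interval $[u',u'+\rho)$, and suppose that $m$ of the $N(I)$ steps start in that interval. In \eqref{Gk}, $|\Delta_{j,k}M|$ is at most $2h$ plus the variation of $V$ over the same times. Comparing $u$ with $u'$ and using \eqref{Hol}, we get
\[
G_k^*(u)\le g/4+\kappa h^{-1}\rho^{1/3}+2hm+d(I).
\]
For large $n$ the second term is at most $g/4$, by \eqref{rho}. Define, for every $g\in2^\bZ$,
\[
E_k(g):=\big\{u\in[-R,R]:G_k^*(u)>g\ge400\big(z_k+d(I_k(u))\big)\big\}.
\]
If $u\in E_k(g)\cap I$, then $hN(I)\ge hm\ge g/8$, and \eqref{NI} gives $v(I)\ge gh/300$. Call $I$ \emph{active} if it meets $E_k(g)$. We have shown that
\begin{equation}\label{cover}
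\parbox{0.85\textwidth}{if $I$ is active, then $v(I)\ge g|I|/300$ and $E_k(g)\cap I$ is covered by at most $\kappa/g$ intervals of length $\rho$.}
\end{equation}

\smallskip\noindent\textit{Step 3.} Now let $\mu$ be as in the statement, and allow $\kappa$ to depend on it. Put $Q_g:=\sum_{k\ge k_n}\1_{E_k(g)}$. By Lemma \ref{Stage}(b), $Q_g=0$ for $g>\kappa$. On $[-R,R]$,
\[
\sum_{k\ge k_n}G_k^*(u)\le800\sum_{k\ge k_n}z_k+1600\,\nu\big([u-3^{1-k_n},u+3^{1-k_n}]\big)+2\sum_{g\le\kappa}gQ_g(u).
\]
Since $\mu$ has no atoms, the $\mu$-integral of the middle term tends to $0$, as does that of the last term in Lemma \ref{Stage}(c). As $\gamma$ is arbitrary, it remains to prove that
\begin{equation}\label{goal}
\sum_{g\le\kappa}g\int Q_g\,d\mu\to0.
\end{equation}

Let $J$ be an interval with $|J|\ge3^{-k'}$, $k'\ge k_n$. The $\Gamma_k$ are disjoint, so each time is counted in at most twelve of the numbers $v(I)$. By the occupation formula, the sum of $v(I)$ over all $I$ which meet $J$ and have $|I|\le3^{-k'}$ is at most $\kappa|J|$. By \eqref{rho}, \eqref{cover} and the hypothesis on $\mu$,
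\[
\mu(E_k(g)\cap I)\le\kappa g^{-3}|I|\le\kappa g^{-4}v(I)\qquad\text{for active }I.
\]
Consequently, summing over active intervals of all lengths in the second inequality,
\begin{equation}\label{pack}
\sum_{k\ge k'}\mu(E_k(g)\cap J)\le\kappa g^{-4}|J|,\qquad\sum_{I\text{ active}}|I|\le\kappa/g.
\end{equation}

Let $i\ge1$ be an integer. Where $Q_g(u)>0$, it is at most $i$ plus the number of pairs $(k,l)$ with $l\ge k+i$ and $u\in E_k(g)\cap E_l(g)$. Enlarge each covering interval in \eqref{cover} to length $\rho+3^{-i}|I|$, and apply \eqref{pack} to it with $k'=k+i$. Since $\rho\le g^63^{-k_n}|I|$ by \eqref{rho}, we obtain
\begin{equation}\label{pairs}
\int Q_g\,d\mu\le i\,\mu(Q_g>0)+\kappa\big(g^{-6}3^{-i}+3^{-k_n}\big).
\end{equation}
Choosing $i=1+\lceil6|\log_3g|\rceil$ bounds the terms in \eqref{goal} by $\kappa g(1+|\log g|)$, which is summable over $g\le\kappa$ and independent of $n$. By dominated convergence, and by \eqref{pairs} with $i\to\infty$, it suffices to show that $\mu(Q_g>0)\to0$ for each fixed $g$.

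By \eqref{cover}, \eqref{pack} and the bound on $\rho$ just used, the Lebesgue measure of $\{Q_g>0\}$ tends to $0$. This settles the absolutely continuous part of $\mu$. Given $\e>0$, all but $\e$ of the singular part is carried by finitely many intervals of total length at most $\e$. For large $n$, \eqref{pack} applies to each of them with $k'=k_n$. The singular part therefore gives $\{Q_g>0\}$ mass at most $\e+\kappa g^{-4}\e$. This proves \eqref{goal}, and the theorem.\qed

\begin{thebibliography}{99}
\bibitem{AC} A.~Ananova and R.~Cont. A pathwise It\^o formula for weakly differentiable functions. arXiv:2608.07365, 2026.
\bibitem{Be} J.~Bertoin. Temps locaux et int\'egration stochastique pour les processus de Dirichlet. \emph{S\'eminaire de Probabilit\'es XXI}, 191--205, 1987.
\bibitem{CLPT} R.~V.~Chacon, Y.~Le Jan, E.~Perkins and S.~J.~Taylor. Generalised arc length for Brownian motion and L\'evy processes. \emph{Z. Wahrsch. Verw. Gebiete} 57, 197--211, 1981.
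\bibitem{Co} R.~Cont. $p$-roughness of paths and invariance of $p$-th variation. arXiv:2609.18855, 2026.
\bibitem{CD} R.~Cont and P.~Das. Quadratic variation and quadratic roughness. \emph{Bernoulli} 29, 2023. arXiv:1907.03115.
\bibitem{DOS} M.~Davis, J.~Ob\l\'oj and P.~Siorpaes. Pathwise stochastic calculus with local times. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54, 1--21, 2018. Numbering as in arXiv:1508.05984 (2015).
\bibitem{Du} R.~M.~Dudley. Sample functions of the Gaussian process. \emph{Ann. Probab.} 1, 66--103, 1973.
\bibitem{FV} W.~Fernandez de la Vega. On almost sure convergence of quadratic Brownian variation. \emph{Ann. Probab.} 2, 551--552, 1974.
\bibitem{Fo} H.~F\"ollmer. Calcul d'It\^o sans probabilit\'es. \emph{S\'eminaire de Probabilit\'es XV}, 143--150, 1981.
\bibitem{Ki} D.~Kim. Local times for continuous paths of arbitrary regularity. arXiv:1904.07327, 2019.
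\bibitem{Le} M.~Lemieux. \emph{On the quadratic variation of semi-martingales}. Master's thesis, University of British Columbia, 1983.
\bibitem{Li} N.~Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. \emph{Machine Learning} 2, 285--318, 1988.
\bibitem{LOPS} R.~M.~\L ochowski, J.~Ob\l\'oj, D.~J.~Pr\"omel and P.~Siorpaes. Local times and Tanaka--Meyer formulae for c\`adl\`ag paths. \emph{Electron. J. Probab.} 26, 2021. arXiv:2002.03227.
\bibitem{Mo} I.~Monroe. Almost sure convergence of the quadratic variation of martingales: a counterexample. \emph{Ann. Probab.} 4, 133--138, 1976.
\bibitem{PP} N.~Perkowski and D.~J.~Pr\"omel. Local times for typical price paths and pathwise Tanaka formulas. \emph{Electron. J. Probab.} 20, 2015. arXiv:1405.4421.
\bibitem{RST} A.~Rakhlin, K.~Sridharan and A.~Tewari. Sequential complexities and uniform martingale laws of large numbers. \emph{Probab. Theory Related Fields} 161, 111--153, 2015.
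\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.
\bibitem{Wu} M.~Wuermli. \emph{Lokalzeiten f\"ur Martingale}. Diploma thesis, Universit\"at Bonn, 1980.
\end{thebibliography}
\end{document}
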